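\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Dr}{\Delta_{\mathrm{ret}}}
\newcommand{\lnc}{\lambda_{\mathrm{nc}}}
\newcommand{\spl}{\star_{\mathrm{pl}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Planar Divergences at Every Frequency\\[1mm]
in the Grosse--Wulkenhaar Model\\[2mm]
on Noncommutative Minkowski Space}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
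On the two-dimensional noncommutative Minkowski space with Grosse--Wulkenhaar potential, Zahn found a divergence of planar graphs at and above the self-dual point $\Omega=1$. We show that it occurs for every $\Omega>0$. For any mass, the series expansion of a planar self-energy graph of retarded propagators converges if and only if $\Omega<\tan\frac{\pi}{2w}$, where $w$ is the largest number of lines in a cut of the graph. The case $w=2$ proves a conjecture of Zahn. In the $\phi^4$ model, the state-independent part of the planar Yang--Feldman self-energy of order $g^{2k}$ has the threshold $\tan\frac{\pi}{4k+2}$. We also find the exact frequencies up to which planar products at different points can be defined by duality.
\end{abstract}

\section{Introduction}

Scalar field theory on the Euclidean Moyal space is usually set up with Filk's Feynman rules \cite{Filk}. Its planar graphs agree with the commutative ones up to a phase, while the nonplanar ones mix ultraviolet and infrared scales \cite{Minwalla}. Grosse and Wulkenhaar added a harmonic potential with a dimensionless frequency $\Omega$ and proved that the resulting $\phi^4$ model is renormalisable \cite{GW}. The value $\Omega=1$ is the self-dual point of Langmann and Szabo \cite{LS}.

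In Lorentzian signature, Filk's rules violate unitarity when time and space do not commute \cite{GomisMehen}. The Yang--Feldman formalism, which is based on the retarded propagator, avoids this problem \cite{BDFP}. Zahn \cite{Zahn,ZahnCorfu} constructed this propagator for the massless two-dimensional model with Grosse--Wulkenhaar potential. It grows like a Gaussian, and he showed in two ways that this obstructs its planar square. First, he expanded the propagator and multiplied the series term by term. The lowest coefficient of the product is $\sum_m\Omega^{4m}$, which diverges for $\Omega\geq1$. He conjectured that all coefficients converge for $\Omega<1$, and left open the convergence of the full series. Second, he considered the product at different points, defined by duality. He found suitable test functions for $\Omega<1/e$ and excluded them for $\Omega\geq1$. He asked whether this gap can be closed, with a view to defining the model on the whole interval $[0,1)$. Fischer and Szabo \cite{FS1,FS2} followed a different route, based on an analytic continuation of the Euclidean theory. We know of no later progress on Zahn's questions.

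Here we determine the exact threshold of the series expansion for all planar self-energy graphs of retarded lines, at any loop order and for any mass. It is
\begin{equation}
\label{eq:Omega}
\Omega_w=\tan\frac{\pi}{2w},
\end{equation}
where $w$ is the largest number of lines that propagate side by side (Proposition~\ref{prop:main}). For the fish graph one has $w=2$. Thus Zahn's conjecture holds, and the full series converges for $\Omega<1$. But the self-dual point is only the first member of a sequence that tends to zero. The two-loop graph of the $\phi^4$ model already diverges at $\Omega=1/\sqrt3$.

Graphs of retarded lines make up the part of the planar Yang--Feldman self-energy that does not depend on the state. We show that the divergences do not cancel in their sum. Hence, for each $\Omega>0$, this part of the $\phi^4$ self-energy diverges at some finite order, at almost all timelike separations (Proposition~\ref{prop:YF}). For the definition by duality, the threshold for $n$ factors is $\Omega_n/2$ (Proposition~\ref{prop:duality}). So Zahn's gap closes at $\Omega=1/2$.

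The reason for \eqref{eq:Omega} is the addition law of the tangent, which is well known to govern $\star$-products of Gaussians \cite{BFFLS}. Each line contributes an angle of at most $\arctan\Omega$, the angles of parallel lines add, and a pole is reached at $\pi/2$. To apply this to a general graph, we write its amplitude as an integral over a deformed flow polytope. Triangulations of ordinary flow polytopes are studied in \cite{DKK}, and polytopes of flows appear in commutative perturbation theory in \cite{FOPT}. For the Euclidean model, a parametric representation was given in \cite{GR}.

Sections~\ref{sec:setup} and~\ref{sec:ret} contain our conventions and the massive retarded propagator. The polytope representation is derived in Section~\ref{sec:graphs} and used in Section~\ref{sec:div} to prove the main result. Section~\ref{sec:YF} deals with the Yang--Feldman series and Section~\ref{sec:duality} with products at different points. The last section lists what remains open.

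\section{Setup}
\label{sec:setup}

As in \cite{Zahn}, we use light cone coordinates $u=x_0-x_1$, $v=x_0+x_1$ with $[u,v]=2i\lnc^2$. The wave operator is $4\del_u\del_v+4\lambda^{-4}uv+\mu^2$, with $\mu^2\in\R$, and $\Omega=\lnc^2/\lambda^2$. We choose units with $\lambda=1$, so that
\[
f\star g=f\,e^{i\Omega(\overleftarrow{\del_u}\overrightarrow{\del_v}-\overleftarrow{\del_v}\overrightarrow{\del_u})}\,g .
\]
The planar product $\spl$ of two kernels is the $\star$-product in the first argument and the opposite product in the second. Kernels refer to the measure $\ud^2x=\frac12\ud u\,\ud v$. For points $x=(u_1,v_1)$ and $y=(u_2,v_2)$, we write $u_s=u_1+u_2$ and $u_t=u_1-u_2$, and likewise for $v$. We also use the Lorentz invariants
\[
\xi=u_tv_t,\qquad X=\tfrac12u_tv_s,\qquad Y=\tfrac12u_sv_t .
\]

For $a=(a^u,a^v)\in\R^2$, let $x\wedge a=ua^v-va^u$ and $U_a(x)=e^{ix\wedge a/2\Omega}$. Then $U_a\star f=U_a\,f(\cdot-a/2)$ and $f\star U_a=U_a\,f(\cdot+a/2)$. With the trace $\Tr f=(2\pi\Omega)^{-1}\int\ud^2x\,f$ of the Weyl correspondence, we have
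\begin{equation}
\label{eq:Weyl}
U_a\star U_b=e^{-ia\wedge b/4\Omega}\,U_{a+b},\qquad
(2\pi\Omega)^{-1}\Tr U_a=2\delta(a^u)\delta(a^v).
\end{equation}
The operator $\mathcal U_{a,b}f=U_a\star f\star U_{-b}$ has the kernel
\begin{equation}
\label{eq:Ukernel}
2\,\delta\big(u_t-\tfrac{a^u+b^u}2\big)\,\delta\big(v_t-\tfrac{a^v+b^v}2\big)\,e^{i(x+y)\wedge(a-b)/4\Omega}.
\end{equation}

\section{The retarded propagator}
\label{sec:ret}

We first extend the propagator of \cite{Zahn} to arbitrary mass. We use the Mehler kernel, with the proper time integrated over a closed contour. The Heaviside function is denoted by $H$.

\begin{proposition}
\label{prop:ret}
The retarded propagator is
\begin{equation}
\label{eq:ret}
\Dr=\tfrac12H(u_t)H(v_t)V,\qquad V=\sum_{k=0}^\infty M_k(\xi)\,\frac{(-XY)^k}{k!^2},
\end{equation}
where the $M_k$ are entire functions with
\begin{equation}
\label{eq:M}
M_k(0)=1,\qquad |M_k(\xi)|\leq e^{\pi|\mu^2|/8}\,e^{|\xi|/2}.
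\end{equation}
For $\mu=0$, all $M_k$ are equal to $1$.
\end{proposition}

\begin{proof}
Let $\rho(z)=\exp(\frac{i\mu^2}2\artanh z)=\sum_j\rho_jz^j$ and $K=\exp\frac i2(u_tv_t/z+zu_sv_s)$. We define
\[
V=\frac1{2\pi i}\oint_{|z|=1/2}\frac{\ud z}z\,\rho(z)K .
\]
Differentiation gives
\[
z^{-1}(\del_{u_1}\del_{v_1}+u_1v_1)K=-\tfrac i2\,\del_z\big[(z^{-1}-z)K\big].
\]
Since $(1-z^2)\rho'=\frac{i\mu^2}2\rho$, an integration by parts shows that $V$ solves the wave equation. For $u_tv_t=0$, the residue at $z=0$ gives $V=1$. So when the wave operator acts on $\frac12H(u_t)H(v_t)V$, the terms with a single $\delta$ distribution vanish, and $2\delta(u_t)\delta(v_t)$ remains. Expanding $K$ yields \eqref{eq:ret}, with
\[
M_k(\xi)=\sum_{j=0}^\infty\rho_j\,\frac{k!}{(k+j)!}\,(i\xi/2)^j .
\]
On the unit disc $|\rho|\leq e^{\pi|\mu^2|/8}$, so the same bound holds for $|\rho_j|$. Together with $k!/(k+j)!\leq1/j!$, this proves \eqref{eq:M}.
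\end{proof}

The terms of \eqref{eq:ret} have a simple generating function. For $\zeta,\eta\in(-1,1)$, let
\begin{gather}
\label{eq:D}
D^k_{\zeta,\eta}=\tfrac14\int_0^\infty\ud\ell\int_0^\infty\ud m\ M_k(\ell m)\,\mathcal U_{a,b},\\
a=\big((1-\zeta)\ell,(1-\eta)m\big),\qquad b=\big((1+\zeta)\ell,(1+\eta)m\big).\notag
\end{gather}
By \eqref{eq:Ukernel}, its kernel is $\frac12H(u_t)H(v_t)M_k(\xi)\,e^{i(\zeta X-\eta Y)/\Omega}$. Denoting Taylor coefficients by square brackets, we thus have
\begin{equation}
\label{eq:gen}
\Dr=\sum_{k=0}^\infty(-\Omega^2)^k\,[\zeta^k\eta^k]\,D^k_{\zeta,\eta}.
\end{equation}

\section{Planar graphs}
\label{sec:graphs}

By a \emph{retarded graph} we mean a finite connected plane graph $G$ with directed lines, without directed cycles, and with a single source $y$ and a single sink $x$, both on the outer face. Multiple lines are allowed. Each line stands for $\Dr$, each vertex for a $\star$-product, and all vertices other than $x$ and $y$ are integrated over. The two amputated external legs at $x$ and $y$ divide the outer face into a left and a right face. We write $E$ for the set of lines, $L$ for the number of inner faces, and $d=|E|-L-1$ for the number of vertices other than $x$ and $y$.

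We direct each line of the dual graph from the face on its left to the face on its right. It is a standard fact that the dual graph is then acyclic, with the left face as its only source and the right face as its only sink \cite{TT}. A directed dual path from the left to the right face is called a \emph{cut}. Its lines separate $y$ from $x$, and they all point from the part containing $y$ to the part containing $x$. The \emph{width} $w$ of $G$ is the largest number of lines in a cut. We assume $L\geq1$, so that $w\geq2$.

As in \cite[Sect.~6]{Zahn}, we define the amplitude by inserting the series \eqref{eq:ret} for every line and evaluating term by term.\footnote{For $\mu=0$, this is perturbation theory in the potential at fixed $\lnc$.} By \eqref{eq:gen}, it suffices to compute the graph with $D^{k_e}_{\zeta_e,\eta_e}$ on the line $e$. In double line notation, the left side of this line carries $U_{a_e}$ and the right side carries $U_{-b_e}$. An inner face gives $(2\pi\Omega)^{-1}$ times the trace of the product of the operators around it. The two outer faces together give an operator $\mathcal U_{a,b}$, up to a phase.

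By \eqref{eq:Weyl}, an inner face $f$ thus contributes $2\delta(B_f^\zeta(\ell))\,\delta(B_f^\eta(m))$ and a phase, where
\[
B^\zeta_f(\ell)=\sum_{f\text{ right of }e}(1+\zeta_e)\ell_e-\sum_{f\text{ left of }e}(1-\zeta_e)\ell_e .
\]
For the outer faces we find $a^u=\alpha(\ell)$ and $b^u=\beta(\ell)$. Here $\alpha(\ell)$ is the sum of $(1-\zeta_e)\ell_e$ along the left face, and $\beta(\ell)$ is the sum of $(1+\zeta_e)\ell_e$ along the right face. The same holds for $a^v,b^v$ with $(\eta,m)$ in place of $(\zeta,\ell)$. All phases come from \eqref{eq:Weyl}. They combine to $e^{i\Phi(\ell,m)/\Omega}$, where $\Phi$ is a bilinear form whose coefficients are polynomials in $\zeta$ and $\eta$.

We set $\tau_\zeta=\frac12(\beta-\alpha)$ and
\[
\ud\nu_\zeta(\ell)=\delta\big(1-\tfrac12(\alpha+\beta)(\ell)\big)\prod_f\delta\big(B_f^\zeta(\ell)\big)\prod_eH(\ell_e)\,\ud\ell_e .
\]
We insert \eqref{eq:Ukernel} and rescale $\ell$ by $u_t$ and $m$ by $v_t$. The amplitude becomes
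\begin{equation}
\label{eq:Sigma}
\Sigma_G=2^{L+1-2|E|}\,H(u_t)H(v_t)\,\xi^d\sum_{\bk\in\mathbb N_0^E}A_\bk,\qquad
A_\bk=(-\Omega^2)^{|\bk|}\,[\zeta^\bk\eta^\bk]\,F_\bk,
\end{equation}
with
\begin{equation}
\label{eq:F}
F_\bk=\int\ud\nu_\zeta(\ell)\,\ud\nu_\eta(m)\ e^{\frac i\Omega\left(\xi\Phi(\ell,m)+X\tau_\zeta(\ell)-Y\tau_\eta(m)\right)}\prod_eM_{k_e}(\xi\ell_em_e).
\end{equation}

It remains to describe $\nu_\zeta$. For a cut $c=(e_1,\dots,e_n)$, ordered from left to right, let
\begin{equation}
\label{eq:Ctau}
\alpha_c=\prod_{e\in c}(1-\zeta_e),\quad \beta_c=\prod_{e\in c}(1+\zeta_e),\quad
C_c=\frac{\beta_c+\alpha_c}2,\quad \tau_c=\frac{\beta_c-\alpha_c}{\beta_c+\alpha_c}.
\end{equation}
Let $p_c\in\R^E$ be the vector that vanishes outside $c$ and has the entries
\[
p_{c,e_j}=C_c^{-1}\prod_{i<j}(1+\zeta_{e_i})\prod_{i>j}(1-\zeta_{e_i}).
\]
It satisfies $B_f^\zeta(p_c)=0$, $(\alpha+\beta)(p_c)=2$ and $\tau_\zeta(p_c)=\tau_c$.

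\begin{proposition}
\label{prop:polytope}
There is a finite family of $(d+1)$-tuples $\sigma=(c_0,\dots,c_d)$ of distinct cuts, such that for all $\zeta\in(-1,1)^E$ and all continuous $\psi$,
\begin{equation}
\label{eq:simplices}
\int\psi\,\ud\nu_\zeta=\sum_\sigma J_\sigma(\zeta)\int\ud s\ \psi\Big(\sum_{i=0}^ds_i\,p_{c_i}(\zeta)\Big).
\end{equation}
Here $s$ runs over the standard $d$-simplex, of volume $1/d!$. The family does not depend on $\zeta$, and every cut occurs in it. Each $J_\sigma$ is a real rational function, positive on $(-1,1)^E$, whose denominator is a product of factors $1-\zeta_e$ and $C_c$.
\end{proposition}

\begin{proof}
For each inner face $f$, choose a line $e(f)$ that has $f$ on its left. As the dual graph is acyclic, the matrix $\del B_f/\del\ell_{e(f')}$ is triangular for a suitable order of the faces. Its diagonal entries are $-(1-\zeta_{e(f)})$. Hence the $L$ constraints are independent. On their solution space, we may use the remaining $d+1$ variables $\ell_e$ as coordinates, and the $\delta$ distributions give the factor $\prod_f(1-\zeta_{e(f)})^{-1}$.

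Let $\ell\geq0$ solve the constraints, and let $\ell_e>0$. By the constraints, the dual of $e$ can be continued in both directions within the support of $\ell$. By acyclicity, this produces a cut $c$. Subtracting the largest multiple of $p_c$ that preserves $\ell\geq0$ reduces the support. By induction, $\ell$ is a nonnegative combination of the $p_c$. So the support of $\nu_\zeta$ is the polytope $P_\zeta$ spanned by the $p_c$. Every line lies in some cut, so $P_\zeta$ contains a strictly positive vector and has dimension $d$.

The faces of $P_\zeta$ are obtained by requiring $\ell$ to vanish outside a subset $E'\subset E$. Such a face is spanned by the $p_c$ with $c\subset E'$. No cut contains another one, so each $p_c$ is a vertex. In particular, the incidences of vertices and faces do not depend on $\zeta$. We now order the cuts and use the pulling triangulation \cite{DRS}: each face is triangulated by joining its first vertex to the simplices of those of its facets that do not contain this vertex. This construction depends only on the incidences, and it uses all vertices.

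On the simplex $\sigma$, the change of variables gives \eqref{eq:simplices}. The factor $J_\sigma$ is $\prod_f(1-\zeta_{e(f)})^{-1}$ times the modulus of the determinant of $p_{c_0},\dots,p_{c_d}$ in the above coordinates. This determinant has no zero on the connected set $(-1,1)^E$, so its sign is constant.
\end{proof}

It follows that each $A_\bk$ is an entire function of $(\xi,X,Y)$.

\begin{remark}
\label{rem:reg}
No ultraviolet renormalisation is hidden in \eqref{eq:Sigma}. To see this, replace $H$ in each propagator by $h(\cdot/\varepsilon)$, where $h$ is smooth, vanishes below $1$ and equals $1$ above $2$. This inserts factors $h(u_t\ell_e/\varepsilon)h(v_tm_e/\varepsilon)$ into \eqref{eq:F}. Each $p_{c,e}(\zeta)$ is positive or identically zero. So in \eqref{eq:simplices}, every $\zeta$-derivative of $\ell_e$ at $\zeta=0$ is bounded by a multiple of $\ell_e$. The derivatives of the inserted factors are therefore bounded uniformly in $\varepsilon$, and they tend to zero almost everywhere. By dominated convergence, each term of the regularised amplitude tends to the corresponding term of \eqref{eq:Sigma}.
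\end{remark}

\section{Planar divergences}
\label{sec:div}

We can now decide when the series in \eqref{eq:Sigma} converges. We write $A_N=\sum_{|\bk|=N}A_\bk$.

\begin{proposition}
\label{prop:main}
Let $G$ be a retarded graph of width $w\geq2$, and let $\mu^2\in\R$.
\begin{enumerate}
\item[(i)] For $\Omega<\Omega_w$, the series $\sum_\bk A_\bk$ converges absolutely and locally uniformly on $\C^3$.
\item[(ii)] For $\Omega\geq\Omega_w$ and every sufficiently large $j$, the coefficient of $\xi^0X^jY^j$ in $A_N$ is unbounded in $N$. So infinitely many Taylor coefficients of the amplitude diverge.
\item[(iii)] For every $\Omega>0$ and almost all $(\xi,X,Y)\in\R^3$,
\[
\limsup_{N\to\infty}|A_N(\xi,X,Y)|^{1/N}=(\Omega/\Omega_w)^2 .
\]
So for $\Omega>\Omega_w$, the series diverges for almost all pairs $x,y$ with $x$ in the future of $y$.
\end{enumerate}
The same holds for a finite linear combination, with positive coefficients, of graphs with a fixed number of vertices. Then $w$ is the largest of their widths.
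\end{proposition}

\begin{proof}
(i) For complex $\zeta_e$ with $|\zeta_e|<1$, we have
\begin{equation}
\label{eq:angle}
\Big|\arg\frac{1+\zeta_e}{1-\zeta_e}\Big|=\Big|\arctan\frac{2\im\zeta_e}{1-|\zeta_e|^2}\Big|\leq2\arctan|\zeta_e|,
\end{equation}
with equality only for imaginary $\zeta_e$. A zero of $C_c$ requires $\beta_c/\alpha_c=-1$. As $c$ has at most $w$ lines, this is impossible if all $|\zeta_e|<\Omega_w$. By Proposition~\ref{prop:polytope}, $F_\bk$ therefore extends holomorphically to the polydisc $|\zeta_e|,|\eta_e|<\Omega_w$. Let $r<\Omega_w$, and let $(\xi,X,Y)$ range over a compact set. By \eqref{eq:M}, $F_\bk$ is bounded on the polydisc of radius $r$, uniformly in $\bk$. Cauchy's estimate gives, for any $\Omega$,
\begin{equation}
\label{eq:upper}
|A_\bk|\leq\mathrm{const}\cdot(\Omega/r)^{2|\bk|}.
\end{equation}
For $\Omega<\Omega_w$, we choose $r>\Omega$, and (i) follows.

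(ii) At $\xi=0$, both the mass and $\Phi$ drop out of \eqref{eq:F}, and the integral factorises. Consider the moments
\[
f_j(\zeta)=\int\tau_\zeta^j\,\ud\nu_\zeta=\sum_\bk f_{j,\bk}\,\zeta^\bk .
\]
The numbers $f_{j,\bk}$ are real, and
\begin{equation}
\label{eq:squares}
[\xi^0X^jY^j]\,A_N=\frac{(-\Omega^2)^N}{j!^2\,\Omega^{2j}}\,S_{j,N},\qquad S_{j,N}=\sum_{|\bk|=N}f_{j,\bk}^2 .
\end{equation}
We have to show that $\Omega_w^{2N}S_{j,N}$ is unbounded in $N$ if $j$ is large.

Fix a cut $c_*$ with $w$ lines. We set $\zeta_e=z$ for $e\in c_*$, and $\zeta_e=0$ otherwise. Then $f_j$ becomes a rational function $\varphi_j(z)$. By the Cauchy--Schwarz inequality, its $N$th Taylor coefficient is bounded by $(N+1)^{(w-1)/2}S_{j,N}^{1/2}$. If $\Omega_w^{2N}S_{j,N}$ were bounded, we would thus have
\begin{equation}
\label{eq:growth}
|\varphi_j(z)|\leq\mathrm{const}\cdot(1-|z|/\Omega_w)^{-(w+1)/2}\quad\text{for }|z|<\Omega_w .
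\end{equation}
We show that, on the contrary, $\varphi_j$ has a pole at $z_0=i\Omega_w$ whose order tends to infinity with $j$.

On our line, $\tau_c=\tanh(n_c\artanh z)$, where $n_c$ is the number of lines in $c\cap c_*$. For $c\neq c_*$ we have $n_c<w$, so $\tau_c$ is regular at $z_0$. The function $\tau_{c_*}$ has a simple pole there. By \eqref{eq:simplices} and the Hermite--Genocchi formula for divided differences,
\[
\frac{(j+d)!}{j!}\,\varphi_j=\sum_\sigma J_\sigma\,\frac1{2\pi i}\oint\frac{t^{j+d}\,\ud t}{\prod_{c\in\sigma}(t-\tau_c)},
\]
where the contour encloses all poles. For $z$ near $z_0$, we split it into a small circle around $\tau_{c_*}$ and a fixed circle around all the other $\tau_c$. The integrals over the fixed circle remain bounded as $z\to z_0$. Hence
\[
\frac{(j+d)!}{j!}\,\varphi_j=b(z)\,\tau_{c_*}^{j+d}+O\Big(\sum_\sigma|J_\sigma|\Big),\qquad
b(z)=\sum_{\sigma\ni c_*}J_\sigma\prod_{c\in\sigma,\ c\neq c_*}\frac1{\tau_{c_*}-\tau_c}.
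\]
The error term has a pole of an order that is bounded independently of $j$. The rational function $b$ does not depend on $j$. It does not vanish identically, because for $0<z<1$ the sum is nonempty and all its terms are positive. So for large $j$, the order of the pole of $\varphi_j$ is $j$ plus a constant. This contradicts \eqref{eq:growth}.

(iii) Let $\gamma=2\log(\Omega/\Omega_w)$. The functions $\psi_N=N^{-1}\log|A_N|$ are plurisubharmonic on $\C^3$, or identically $-\infty$. By \eqref{eq:upper}, they are locally uniformly bounded above, and $\psi=\limsup\psi_N\leq\gamma$. The upper semicontinuous regularisation $\psi^*$ is then plurisubharmonic and bounded above on $\C^3$, hence constant (possibly $-\infty$).

Suppose that this constant is smaller than $\gamma$. By Hartogs' lemma, there is then a $\gamma'<\gamma$ such that $|A_N|\leq e^{N\gamma'}$ on the unit polydisc for large $N$. The same bound holds for the Taylor coefficients of $A_N$. By \eqref{eq:squares}, $\Omega_w^{2N}S_{j,N}$ would tend to zero for every $j$, which we have just excluded. Thus $\psi^*=\gamma$. By the theorem of Bedford and Taylor \cite{BT,Klimek}, the set where $\psi<\psi^*$ is pluripolar, and so it meets $\R^3$ in a set of measure zero. Finally, $(x,y)\mapsto(\xi,X,Y)$ is a submersion for $u_t,v_t>0$, so null sets pull back to null sets.

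For a positive linear combination, \eqref{eq:upper} holds for each graph. The coefficients \eqref{eq:squares} of all graphs have the same sign, so they cannot cancel. The proof of (iii) uses only these two facts.
\end{proof}

The simplest examples consist of $n$ parallel lines. There is a single cut, whose label we drop, and we have $d=0$ and $J=1/C$. The phase $\Phi$ vanishes on the support of the measure, since each inner face carries just two operators, which are inverse to each other. Let $\langle\cdot\rangle_\Omega$ denote the average over the torus $|\zeta_e|=\Omega$. As $C$ is even and $\tau$ is odd in $\zeta$, we obtain, for $\mu=0$ and $\Omega<\Omega_n$,
\begin{equation}
\label{eq:banana}
\underbrace{\Dr\spl\dots\spl\Dr}_{n}=2^{-n}H(u_t)H(v_t)\,\Big\langle|C|^{-2}\,e^{i(X\tau+Y\bar\tau)/\Omega}\Big\rangle_\Omega .
\end{equation}
For $n=2$ we have $C=1+\zeta_1\zeta_2$, and at $X=Y=0$ the average is $(1-\Omega^4)^{-1}$. This is the series found in \cite{Zahn}, and part (i) proves the conjecture made there. For $n=3$ we have $C=1+\zeta_1\zeta_2+\zeta_1\zeta_3+\zeta_2\zeta_3$, and the average at $X=Y=0$ is
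\[
\sum_{j=0}^\infty\Omega^{4j}\sum_{j_1+j_2+j_3=j}\Big(\frac{j!}{j_1!\,j_2!\,j_3!}\Big)^2=1+3\Omega^4+15\Omega^8+93\Omega^{12}+\dots
\]
The inner sum is asymptotic to $\frac{3\sqrt3}{4\pi}\,9^j/j$ \cite{RS}. So this series diverges logarithmically at $\Omega_3=1/\sqrt3$.

\begin{remark}
Away from the origin the divergence can be much stronger. Let $Y=-X\neq0$, which implies $x_\mu x^\mu=y_\mu y^\mu$. Then the average in \eqref{eq:banana} is $\langle|\chi|^2\rangle_\Omega$, with $\chi=C^{-1}e^{iX\tau/\Omega}$. By the Cauchy--Schwarz inequality, it is at least $|\chi(\zeta)|^2\prod_e(1-|\zeta_e|^2/\Omega^2)$ for any $\zeta$ inside the polydisc. With $\delta=\Omega_n-\Omega$, we choose all $\zeta_e$ equal to $-i\sign(X)(\Omega-\delta)$. For small $\delta$, this gives the lower bound $\kappa\,\delta^{n-2}e^{\kappa|X|/\delta}$ with some $\kappa>0$.
\end{remark}

A series may also diverge because of a singularity at complex $\Omega$. We now check that there are singularities at the real values $\Omega_w$, even for a fixed interaction. The \emph{nested sunset} of order $2k$ is the $\phi^4$ graph with vertices $y=y_1,\dots,y_k,x_k,\dots,x_1=x$. Consecutive vertices in this list are joined by $2k-1$ middle lines. In addition, there are a left line $l_i$ and a right line $r_i$ from $y_i$ to $x_i$ for each $i$. Its width is $2k+1$.

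\begin{proposition}
\label{prop:real}
Let $G$ consist of parallel lines or be a nested sunset. For $\Omega<\Omega_w$, let $a_j(\Omega)$ be the coefficient of $\xi^0X^jY^j$ in $\sum_\bk A_\bk$. For all large $j$, we have $(-1)^ja_j(\Omega)\to+\infty$ as $\Omega\uparrow\Omega_w$.
\end{proposition}

\begin{proof}
By \eqref{eq:squares}, $j!^2\Omega^{2j}a_j=\langle f_j(\zeta)f_j(-\bar\zeta)\rangle_\Omega$. The proof of Proposition~\ref{prop:main} shows that $\langle|f_j|^2\rangle_\Omega=\sum_NS_{j,N}\Omega^{2N}$ tends to infinity. For parallel lines, $f_j=\tau^j/C$ satisfies $f_j(-\bar\zeta)=(-1)^j\overline{f_j(\zeta)}$, and we are done.

The cuts of a nested sunset are $(l_1,\dots,l_i,e,r_i,\dots,r_1)$, one for each middle line $e$. There are $2k-1=d+1$ of them, so $P_\zeta$ is a simplex. We use the $\ell_e$ of the middle lines as coordinates. Eliminating $\ell_{l_i}$ and $\ell_{r_i}$ gives the factor $[(1+\zeta_{l_i})(1-\zeta_{r_i})]^{-1}$, and the matrix of the $p_c$ is diagonal. Hence
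\[
J=\frac{R(\zeta)}{\prod_cC_c},\qquad R(\zeta)=\prod_{i=1}^k\big[(1+\zeta_{l_i})(1-\zeta_{r_i})\big]^{2(k-i)} .
\]
Thus $f_j=R\,g_j$ with $g_j(-\bar\zeta)=(-1)^j\overline{g_j(\zeta)}$, and
\[
(-1)^jj!^2\Omega^{2j}a_j=\big\langle|g_j(\zeta)|^2\re\big(R(\zeta)R(-\bar\zeta)\big)\big\rangle_\Omega .
\]
There is a unique cut $c_*$ with $w$ lines, and $R$ depends only on its variables. By the equality case of \eqref{eq:angle}, $g_j$ is regular on the closed polydisc of radius $\Omega_w$, except where the variables of $c_*$ all equal $i\Omega_w$ or all equal $-i\Omega_w$. There, $R(\zeta)R(-\bar\zeta)$ is a power of $1+\Omega_w^2$. So its real part exceeds $1/2$ in a neighbourhood of the singular set, and outside this neighbourhood the integrand is bounded. Since $R$ is bounded, $\langle|g_j|^2\rangle_\Omega$ tends to infinity, and the claim follows.
\end{proof}

\begin{remark}
\label{rem:4d}
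Consider the four-dimensional model with block diagonal $\theta$, and cut off the matrix basis \cite{GW} of the spatial plane at size $\mathcal N$. The field is then an $\mathcal N\times\mathcal N$ matrix of two-dimensional fields, and $\mu^2$ is a self-adjoint operator on such matrices. By the spectral theorem, Proposition~\ref{prop:ret} holds with operator-valued $M_k$. At $\xi=0$, the only change in \eqref{eq:F} is a factor $\mathcal N^L$. Hence Proposition~\ref{prop:main} holds in four dimensions at every finite cutoff, with $\Omega$ the frequency in the timelike plane.
\end{remark}

\section{The Yang--Feldman series}
\label{sec:YF}

For the $\phi^4$ model, the Yang--Feldman equation reads $\phi=\phi_0-g\,\Dr(\phi\star\phi\star\phi)$. Its iteration gives a sum over plane trees, whose leaves are free fields $\phi_0$, multiplied in the order from left to right. The self-energy is obtained by contracting all leaves but one and amputating the two external legs. A contraction is given by the two-point function
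\[
\Delta_+(x,y)=\Delta_s(x,y)-\tfrac i2\big(\Dr(x,y)-\Dr(y,x)\big).
\]
Only its symmetric part $\Delta_s$ depends on the state. Let $\Sigma^{(n)}$ be the sum of all terms of order $g^n$ that contain no factor $\Delta_s$, are one-particle irreducible, and are planar with both external legs on the outer face. We call it the state-independent planar self-energy. Its terms are understood as limits of regularised ones, as in Remark~\ref{rem:reg}.

\begin{proposition}
\label{prop:YF}
For odd $n$, $\Sigma^{(n)}$ vanishes. For $n=2k$,
\begin{equation}
\label{eq:YF}
\Sigma^{(2k)}=\Big(-\frac{g^2}4\Big)^k\sum_G\Sigma_G .
\end{equation}
The sum is over all one-particle irreducible retarded graphs with $k$ vertices that have one incoming and three outgoing legs, and $k$ vertices that have three incoming legs and one outgoing leg. Proposition~\ref{prop:main} applies to this sum with $w=2k+1$. In particular, its series converges if and only if $\Omega<\tan\frac\pi{4k+2}$.
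\end{proposition}

\begin{proof}
A term of $\Sigma^{(n)}$ is a directed plane graph together with a spanning tree that points towards $x$. A line outside the tree has the factor $-i/2$ if its head precedes its tail in the order of the leaves, and $i/2$ otherwise. We fix the directed graph and sum over the trees.

Let $p\neq x$ be a vertex at which no internal line ends and $r$ lines begin. Removing $p$ leaves a spanning tree of the remaining graph. The heads of the $r$ lines are leaves of this tree, which we number from left to right. Any of the $r$ lines can serve to attach $p$ again. If we use the $j$th one, the other legs of $p$ take the place of the $j$th leaf. The other $r-1$ lines then give $(-i/2)^{j-1}(i/2)^{r-j}$, and the factors of all remaining lines do not depend on $j$. The sum over $j$ is
\begin{equation}
\label{eq:vertexfactor}
1,\quad0,\quad-\tfrac14,\quad0\qquad\text{for }r=1,2,3,4 .
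\end{equation}
The case $r=4$ shows that only $y$ can be a source. Because of the tree, only $x$ can be a sink.

Suppose that the graph has a directed cycle. There is no source or sink inside it. So any line inside it can be continued in both directions, and this gives a directed cycle that encloses fewer faces. Hence some inner face $f$ is bounded by a directed cycle. All terms of $B_f^\zeta$ then have the same sign, and the regularised amplitude vanishes.

We are left with retarded graphs. We remove their vertices one by one, always choosing one without incoming internal lines, and apply \eqref{eq:vertexfactor} at each step. Only vertices with one or three outgoing legs survive. The total numbers of incoming and outgoing legs agree, so the two types occur equally often. This proves \eqref{eq:YF}.

Finally, the number of lines in a cut is $1$ plus the sum, over the vertices on the side of $y$, of the number of outgoing minus the number of incoming legs. This is at most $2k+1$, and the nested sunset attains the bound.
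\end{proof}

The factors \eqref{eq:vertexfactor} are those familiar from the Keldysh formalism \cite{Keldysh}. The proposition shows that there is no $\Omega>0$ for which the series of all $\Sigma^{(2k)}$ converge. By Proposition~\ref{prop:main}~(iii), the divergence occurs at separated points, so a counterterm supported at $x=y$ cannot remove it.

\begin{remark}
\label{rem:Hadamard}
At second order, one can also include the state. In the $\phi^{n+1}$ model, the planar self-energy with $n$ parallel lines is a sum of $n$ planar products. Each has one factor $\Dr$ and $n-1$ factors $\Delta_+(x,y)$ or $\Delta_+(y,x)$. For a two-point function of Hadamard form, the latter equal $-\frac1{4\pi}V\log\xi$ plus a smooth function in the forward cone. We expand the planar products in $\Omega$. Each order is then a polynomial in $\log\xi$. Its highest power $(\log\xi)^{n-1}$ arises only if no derivative acts on a logarithm. So the coefficient of this power is $\frac n2(-4\pi)^{1-n}\,V\spl\dots\spl V$, whatever the state. By Proposition~\ref{prop:main}, the expansion of this coefficient converges exactly for $\Omega<\Omega_n$.
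\end{remark}

\section{Products at different points}
\label{sec:duality}

We turn to the second definition of the planar product, where the twisting is moved to the test functions \cite{Soloviev,Zahn}. Following \cite{ZahnCorfu}, we use the orthonormal coordinates
\[
(q_1,q_2,q_3,q_4)=\tfrac1{\sqrt2}\,(u_1-v_2,\ v_1-u_2,\ u_1+v_2,\ u_2+v_1).
\]
Their nonvanishing planar commutators are $[q_1,q_2]=[q_3,q_4]=2i\Omega$. Let $\mathcal G^n$ be the space of Schwartz functions on $(\R^4)^n$ whose derivatives are all $O(e^{-a|q'|^2/2})$, for some $a>1$. Here $q'\in\R^{2n}$ collects the coordinates $q_1,q_2$ of the $n$ factors. The space $\mathcal G^1$ is the union of the Gelfand--Shilov spaces on which $\Dr$ is considered in \cite{ZahnCorfu}. The smaller spaces of \cite{Zahn} are obtained by requiring this decay in all coordinates. The following result holds for either choice.

The planar twisting $\mathcal T$ of $n$ factors multiplies the Fourier transform by
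\[
e^{-i\Omega\,p^TQp/2},\qquad Q=S\otimes(\epsilon\oplus\epsilon),\quad S_{jk}=\sign(k-j),\quad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
To define the product of $n$ propagators at different points by duality, one needs $\mathcal T(f_1\otimes\dots\otimes f_n)\in\mathcal G^n$.

\begin{proposition}
\label{prop:duality}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] There is a nonzero $F\in\mathcal G^n$ with $\mathcal TF\in\mathcal G^n$ if and only if $\Omega<\Omega_n$.
\item[(ii)] There are nonzero $f_1,\dots,f_n\in\mathcal G^1$ with $\mathcal T(f_1\otimes\dots\otimes f_n)\in\mathcal G^n$ if and only if $\Omega<\Omega_n/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\omega^n=-1$, then $(\omega^j)_j$ is an eigenvector of $S$ with eigenvalue $\frac{1+\omega}{1-\omega}$. The eigenvalue of largest modulus occurs for $\omega=e^{\pm i\pi/n}$ and equals $\pm i/\Omega_n$. So the real symmetric matrix $Q$ has the extreme eigenvalues $\pm1/\Omega_n$. The same is true of its block $Q'=S\otimes\epsilon$ that belongs to $q'$.

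Let $F_c$ be the Gaussian with $\hat F_c=\exp(-\frac12p^T(\frac12+icQ)p)$. Along an eigenvector of $cQ$ with eigenvalue $\kappa$, its modulus decays like $e^{-as^2/2}$, with $a=\frac12(\frac14+\kappa^2)^{-1}$. Hence $F_c\in\mathcal G^n$ for $|c|<\Omega_n/2$, with the required decay in all coordinates. Moreover, $\mathcal TF_c=F_{c+\Omega}$. The choices $c=-\Omega/2$ and $c=0$ prove existence in (i) and (ii), respectively.

For the converse in (i), let $s$ be the coordinate along an eigenvector of $Q'$ with eigenvalue $1/\Omega_n$. We Fourier transform $F$ in all orthogonal directions and fix the real momenta. This leaves a function $h(s)$, on which $\mathcal T$ acts, up to a phase, as $e^{it\del_s^2/2}$ with $t=\Omega/\Omega_n$. Both $h$ and its image are $O(e^{-as^2/2})$ for some $a>1$.\footnote{Slightly decreasing $a$, one can combine the Gaussian bound with rapid decay in the other variables.} By the formula for the free Schr\"odinger kernel, the Fourier transform of $e^{is^2/2t}h$ is then $O(e^{-at^2p^2/2})$. Hardy's theorem \cite{Hardy} says that a function of order $e^{-as^2/2}$ with Fourier transform of order $e^{-a'p^2/2}$ vanishes if $aa'>1$. So $t\geq1$ implies $F=0$.

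For the converse in (ii), we fix real momenta dual to $q_3,q_4$ such that no $\hat f_j$ vanishes identically in the other two variables $p_j\in\C^2$. The Gaussian decay of the twisted product bounds its Fourier transform by a multiple of $e^{b|\im p|^2/2}$, for some $b<1$. For the nonzero entire functions $g_j=e^{b\,p_j^Tp_j/4}\hat f_j$, this means
\begin{equation}
\label{eq:subharmonic}
\sum_{j=1}^n\log|g_j(p_j)|+\tfrac\Omega2\im(p^TQ'p)\leq\mathrm{const}+\tfrac b4|p|^2,\qquad p\in\C^{2n}.
\end{equation}
Let $\omega=e^{i\pi/n}$. For $(z,z')$ on the unit sphere in $\C^2$, we define $\tilde p_j=(r_j,r'_j)$ by
\[
r_j=\bar z\bar\omega^j-\bar z'\omega^j,\qquad r'_j=z\omega^j+z'\bar\omega^j .
\]
Then $Sr'=i\bar r/\Omega_n$. Since $\sum_j\omega^{2j}=0$, we also have $|r|^2=|r'|^2=n$. It follows that
\[
\tilde p^TQ'\tilde p=2r^TSr'=i|\tilde p|^2/\Omega_n,\qquad|\tilde p|^2=2n .
\]
If $(z,z')$ is uniformly distributed, then each $\tilde p_j$ is uniformly distributed on the sphere of radius $\sqrt2$. Choose $p^0$ with $g_j(p_j^0)\neq0$ for all $j$. We insert $p=p^0+R\tilde p$ into \eqref{eq:subharmonic} and average over $(z,z')$. By subharmonicity, the average of $\log|g_j|$ is at least $\log|g_j(p^0_j)|$. Comparing the terms of order $R^2$ as $R\to\infty$, we find $\Omega/\Omega_n\leq b/2<1/2$.
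\end{proof}

For $n=2$, part (ii) replaces the sufficient condition $\sqrt e\,\lnc<\lambda$ and the necessary condition $\lnc<\lambda$ of \cite{Zahn} by the exact condition $\sqrt2\,\lnc<\lambda$. In this case, the necessity is closely related to Hardy's theorem for the short-time Fourier transform \cite{GZ}. For test functions that need not factorise, part (i) gives the same threshold as the series expansion.

\section{Summary \& Outlook}

The planar divergence of \cite{Zahn} is not tied to the self-dual point. A retarded graph of width $w$ converges exactly for $\Omega<\tan\frac\pi{2w}$, for any mass. The $\phi^4$ model contains graphs of arbitrarily large width, and their divergences survive in the state-independent planar self-energy. No choice of $\Omega>0$ avoids them. The definition of planar products by duality likewise fails for every $\Omega>0$, once the number of factors is large enough.

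Several questions remain open. Beyond Remark~\ref{rem:Hadamard}, we have not treated graphs that contain $\Delta_s$, nor have we treated nonplanar graphs. We have therefore not excluded cancellations between such graphs and $\Sigma^{(2k)}$ for special states. We have also not excluded that some resummation assigns values to the amplitudes above their thresholds. By Proposition~\ref{prop:real}, these values could not be locally bounded in $\Omega$ for the nested sunsets. In four dimensions, the removal of the cutoff in Remark~\ref{rem:4d} requires an ultraviolet renormalisation, which we have not carried out. Finally, our results concern the retarded propagator. They make no statement about perturbation theory with the Feynman propagators of \cite{FS2}.

\end{document}
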